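\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\A}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\preceq}
\newcommand{\q}{\succeq}
\newcommand{\LL}{\mathcal L}
\newcommand{\bL}{\bar{\mathcal L}}
\newcommand{\KK}{\mathcal K}
\newcommand{\cv}{\circledast}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Heat kernel for variable order in the whole range]{Two-sided heat kernel estimates for operators with variable order in the whole range $(0,2]$}
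\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A:\R^d\to(0,2]$ be H\"older continuous, and let $\kappa(x,z)$ be even in $z$, H\"older continuous in $x$ and comparable to $1$. We consider the operator with jump kernel
$$\A(x)(2-\A(x))\,\kappa(x,z)\,|z|^{-d-\A(x)},$$
continued as a second order elliptic operator on $\{\A=2\}$. We construct its heat kernel and prove upper and lower bounds of the same form for $t\le1$ and all $x,y$. The order may have any oscillation, may equal $2$ on an arbitrary closed set, and may have infimum $0$. The constants do not depend on its range. Near order $2$ the kernel is the sum of a Gaussian term and a jump term, whose coefficient is a Gaussian average of $2-\A$. Near order $0$ a non-polynomial factor appears. This sharpens and extends the heat kernel estimates of Chen, Chen and Wang (2020).
\end{abstract}

\maketitle

\section{Introduction and Main Results}

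\subsection{Setting}
Fix $d\ge1$, $\beta\in(0,1]$ and $K\ge1$. Given $\A:\R^d\to(0,2]$, put $\omega(x)=\A(x)(2-\A(x))$ and consider
\begin{equation}\label{L}
\LL f(x)=\frac12\tr\big(a(x)\nabla^2f(x)\big)+\frac12\int_{\R^d}\delta_f(x;z)J(x,z)\,dz,
\qquad J(x,z)=\frac{\omega(x)\kappa(x,z)}{|z|^{d+\A(x)}},
\end{equation}
where $\delta_f(x;z)=f(x+z)+f(x-z)-2f(x)$. We assume the following for all $x,y,z\in\R^d$.
\begin{itemize}
\item[(A1)] $|\A(x)-\A(y)|\le K|x-y|^\beta$.
\item[(A2)] $\kappa$ is measurable, $\kappa(x,z)=\kappa(x,-z)\in[K^{-1},K]$, and $|\kappa(x,z)-\kappa(y,z)|\le K|x-y|^\beta$.
\item[(A3)] The symmetric matrix $a(x)$ vanishes if $\A(x)<2$, and $K^{-1}I\le a(x)\le KI$ if $\A(x)=2$. The covariance matrix
$$A(x):=a(x)+\int_{\{|z|\le1\}}z\otimes z\,J(x,z)\,dz$$
satisfies $\|A(x)-A(y)\|\le K|x-y|^\beta$.
\end{itemize}
Thus $\LL$ is a pure jump operator on $\{\A<2\}$ and a diffusion operator on $\{\A=2\}$. We do not assume that $\inf\A>0$.

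Condition (A3) says that the two parts fit together. For $\A\equiv2$ it is the usual H\"older condition on the diffusion matrix. After enlarging $K$, it follows from (A1) and (A2) in each of two cases. The first is $\sup\A<2$, with $a=0$. The second is $\kappa(x,z)=\kappa(x,z/|z|)$, with $a(x)=2\int_{\mathbb S^{d-1}}\theta\otimes\theta\,\kappa(x,\theta)\,d\theta$ on $\{\A=2\}$. In particular, $-(-\Delta)^{\A(x)/2}$ is covered for \emph{every} $\A:\R^d\to(0,2]$ satisfying (A1). It corresponds to
$$\kappa(x,z)=\frac{2^{\A(x)-2}\,\Gamma((d+\A(x))/2)}{\pi^{d/2}\,\Gamma(2-\A(x)/2)},\qquad a=2I\ \text{ on }\{\A=2\}.$$

\subsection{Background}
For a constant order $\A\in(0,2)$, the heat kernel is comparable to $t(t^{1/\A}+|x-y|)^{-d-\A}$. This was proved by Chen and Kumagai \cite{CK} for symmetric operators, and by Chen and Zhang \cite{CZ} under (A2); see \cite{CZ2} for Dini coefficients. The constants there depend on $\A$. Liu, Ren and Wu \cite{LRW} recently gave polynomial upper bounds for isotropic stable densities that are uniform in $\A\in[\A_0,2]$, and studied the limit $\A\to2$ for equations with drift.

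Processes of variable order were introduced by Bass \cite{Bass}, and their densities were estimated by Kolokoltsov \cite{Kol}. The work closest to the present one is that of Chen, Chen and Wang \cite{CCW}. They assume (A1), (A2) and $0<\A_1\le\A(x)\le\A_2<2$. Unless $\kappa$ is independent of $z$, they also need
\begin{equation}\label{osc}
\A_2/\A_1-1<(\beta/\A_2)\wedge(1/2).
\end{equation}
They construct the heat kernel and prove upper, lower and regularity estimates. Their off-diagonal upper bound with exponent $d+\A(x)$ loses a power of $t$.

For $0<\A_1\le\A\le\A_2<2$, Jin \cite{Jin} proved uniqueness for the martingale problem without \eqref{osc}. In the same range of orders, Knopova, Kulik and Schilling \cite{KKS} treated singular jump measures and drifts, with integral and supremum bounds on the error of the frozen approximation. K\"uhn \cite{Ku} constructed the process with symbol $|\xi|^{\A(x)}$ when $\inf\A>0$, allowing the value $2$, and obtained bounds of polynomial type.

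These results lead to three questions.
\begin{itemize}
\item[(1)] What is the size of the heat kernel when the order reaches $2$, so that the operator changes type?
\item[(2)] What happens when the order is not bounded away from $0$?
\item[(3)] Is there one two-sided estimate, valid at all distances and for general $\kappa(x,z)$, which requires nothing of the range of $\A$?
\end{itemize}

\subsection{Main results}
For $\lambda>0$, $t\in(0,1]$ and $x,y\in\R^d$, define
\begin{align*}
g_\lambda(t,x,y)&=t^{-d/\A(x)}\exp\Big(-\frac{\lambda|x-y|^2}{t^{2/\A(x)}}\Big),\\
\omega_\lambda(t,x)&=\frac1t\int_0^t\int_{\R^d}g_\lambda(s,x,z)\,\omega(z)\,dz\,ds,\\
\Psi_\lambda(t,x,y)&=\sup\big\{\ell^{-d-\A(x)}\exp(-\lambda t\ell^{-\A(x)}):\ \ell\in(0,1],\ \ell\ge|x-y|\big\},
\end{align*}
with $\Psi_\lambda=0$ if $|x-y|>1$, and set
\begin{equation}\label{h}
h_\lambda(t,x,y)=\A(x)\,g_\lambda(t,x,y)+t\,\omega_\lambda(t,x)\,\Psi_\lambda(t,x,y).
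\end{equation}
To account for long jumps, let
\begin{equation}\label{K}
j(z,y)=\frac{\omega(z)}{(1+|z-y|)^{d+\A(z)}},\qquad
\KK F(t,x,y)=\int_0^t\int_{\R^d}F(s,x,z)j(z,y)\,dz\,ds,
\end{equation}
and put
$$H_\lambda=\sum_{n=0}^\infty\lambda^{-n}\KK^nh_\lambda.$$
The series converges factorially, by Lemma \ref{l:h}. Both $h_\lambda$ and $H_\lambda$ decrease in $\lambda$, and neither involves $\kappa$ or $a$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}. The martingale problem for $(\LL,C_c^\infty(\R^d))$ is well posed. Its solution is a conservative Feller process with the strong Feller property, and it has a transition density $p(t,x,y)$ that is jointly continuous on $(0,1]\times\R^d\times\R^d$. There are constants $C,\Lambda,\lambda>0$, depending only on $d$, $\beta$ and $K$, such that the following hold for all $t\in(0,1]$.
\begin{itemize}
\item[(i)] {\bf(Bounded distances)} If $|x-y|\le1$, then
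$$C^{-1}h_\Lambda(t,x,y)\le p(t,x,y)\le C\,h_\lambda(t,x,y).$$
\item[(ii)] {\bf(All distances)} For all $x,y\in\R^d$,
$$C^{-1}H_\Lambda(t,x,y)\le p(t,x,y)\le C\,H_\lambda(t,x,y).$$
\end{itemize}
\end{theorem}

\begin{remark}
Let $|x-y|\le1$. By Lemma \ref{l:h}, part (i) contains three regimes.

(1) If $0<\A_1\le\A(x)\le\A_2<2$, then, with constants depending also on $\A_1$ and $\A_2$,
$$p(t,x,y)\asymp t\,(t^{1/\A(x)}+|x-y|)^{-d-\A(x)}.$$
So neither \eqref{osc} nor the loss in the power of $t$ in \cite[Theorems 1.1 and 1.3]{CCW} is necessary.

(2) If $\A(x)\ge1$, both bounds have the form
$$g_c(t,x,y)+t\,\omega_c(t,x)\,(t^{1/\A(x)}+|x-y|)^{-d-\A(x)}.$$
For example, take $\A(z)=2-(z_1^+\wedge1)^\beta$, so that $-(-\Delta)^{\A(z)/2}$ is the Laplacian on a half space. For $x_1\le0$ both bounds become
$$t^{-d/2}e^{-c|x-y|^2/t}+\frac{t^{1+\beta/2}\,e^{-cx_1^2/t}}{(\sqrt t+|x-y|)^{d+2}}.$$
This is the size neither of the kernel frozen at $x$ nor of the kernel frozen at $y$.

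(3) If $\A(x)\le1$, both bounds have the form $\A(x)\,t\,\Psi_c(t,x,y)$. In particular, $p(t,x,x)$ lies between two quantities of the form $(c\,\A(x)t)^{-d/\A(x)}$. For small $\A(x)$ this is much larger than $t^{-d/\A(x)}$.
\end{remark}

\begin{remark}
(1) The lower bound $ct(t^{1/\A(x)}+|x-y|)^{-d-\A(x)}$ is stated in the arXiv version of \cite{CCW} for all $x,y$. In general it has to be restricted to bounded distances. Indeed, suppose that $\A(z)>\A(x)$ for all $z\ne x$. Dynkin's formula, \eqref{mom} below and dominated convergence give
$$\Pp_x(|X_t-x|>R)\le C\,\Ee_x\int_0^tR^{-\A(X_s)}\,ds=o(R^{-\A(x)}),\qquad R\to\infty.$$
This is why (ii) must involve values of $\A$ away from $x$.

(2) By uniqueness, $p$ is the kernel of \cite{CCW} whenever the hypotheses of that paper hold. We do not extend the gradient estimates or the pointwise backward equation of \cite{CCW} to the whole range. Here the heat kernel is characterised by the martingale problem.
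\end{remark}

\subsection{Idea of the proofs}
Levi's method is used only for rough bounds, at points where the order is not small. We freeze coefficients as in \cite{CZ,CCW,Kol}, and cut the frozen kernel off at a small distance, which makes \eqref{osc} unnecessary. The frozen kernel serves as a test function in the martingale problem, an idea of Bass and Perkins \cite{BP} that was also used in \cite{Jin}. Error terms are bounded by a kernel with a heavier tail, as in \cite{KK}.

The central estimate concerns the kernel $\bar p$ of the process without jumps larger than $1$. It states that $\int\bar p(t,x,y)\,dx\asymp1$, uniformly in the order (Proposition \ref{p:m}). Where the order is small, this comes from a commutator estimate.

The sharp upper bounds are then obtained by stopping the process. For large orders we stop at the first jump exceeding a threshold that depends on the position. For small orders we mark a fraction of the jumps and decompose according to the largest marked one. We use Meyer's construction \cite{Mey} throughout; see \cite{BGK} for its role in upper bounds. The lower bounds combine chaining, as in \cite{FS}, with the L\'evy system, as in \cite{CK}.

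Section \ref{s2} contains the construction, and Sections \ref{s3} and \ref{s4} the upper and lower bounds. The theorem is proved in Section \ref{s5}.

\medskip
\noindent{\bf Notation}\quad We write $f\p g$ or $g\q f$ if $f\le Cg$, and $f\asymp g$ if $f\p g\p f$. Unless stated otherwise, constants depend only on $d,\beta,K$, and
$$0<t\le1,\qquad R=|x-y|,\qquad r=t^{1/\A(x)}.$$
The exit time from $D$ is $\tau_D$. Finally, $F\cv G(t,x,y)=\int_0^t\int F(s,x,z)G(t-s,z,y)\,dz\,ds$.

\section{Estimates for $q_0(t,x,y)$ and Existence of $p(t,x,y)$}\label{s2}

\subsection{Preliminary estimates}
For every $\ell>0$,
\begin{equation}\label{mom}
\|a(x)\|+\int_{\{|z|\le\ell\}}|z|^2J(x,z)\,dz\asymp\A(x)\ell^{2-\A(x)},\qquad
\int_{\{|z|>\ell\}}J(x,z)\,dz\asymp(2-\A(x))\ell^{-\A(x)}.
\end{equation}
Since $\ell^\beta|\log\ell|$ is bounded on bounded intervals, (A1) gives
\begin{equation}\label{log}
\ell^{\A(x)}\asymp\ell^{\A(y)}\qquad\text{whenever }|x-y|\p\ell\p1.
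\end{equation}
Put $\ell_x=(\A(x)/(4K))^{1/\beta}<1$. Then
\begin{equation}\label{lx}
|\A(z)-\A(x)|\le\A(x)/4\ \text{ for }|z-x|\le\ell_x,\qquad \ell_x^{\A(x)}\asymp1.
\end{equation}
By the mean value theorem,
\begin{equation}\label{dJ}
|J(x,z)-J(y,z)|\p|x-y|^\beta\,(1+|\log|z||)\,|z|^{-d-(\A(x)\vee\A(y))},\qquad|z|\le1.
\end{equation}
Let $j^{*1}=j$ and $j^{*(n+1)}(z,y)=\int j(z,w)j^{*n}(w,y)\,dw$. Then
\begin{equation}\label{Kn}
\KK^nF(t,x,y)=\int_0^t\frac{(t-s)^{n-1}}{(n-1)!}\int F(s,x,z)j^{*n}(z,y)\,dz\,ds,\qquad n\ge1.
\end{equation}

\begin{lemma}\label{l:h}
With constants that may depend on $\lambda$, the following hold.
\begin{itemize}
\item[(1)] $\omega_\lambda(t,x)\p\A(x)$, and the reverse inequality holds if $\A(x)\le1$.
\item[(2)] $\Psi_\lambda(t,x,y)\q(r+R)^{-d-\A(x)}$ for $R\le1$. The reverse inequality holds if $\A(x)\ge\A_1>0$, with a constant depending on $\A_1$. Moreover, $\int h_\lambda(t,x,y)\,dy\p1$ for all $x$.
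\item[(3)] $j^{*n}(z,y)\le C^n\big(\omega(z)\wedge(1+|z-y|)^{-d/2}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\A=\A(x)$.

(1) The upper bound follows from $\omega(z)\le2\A+2K|z-x|^\beta$ and $t^{-1}\int_0^ts^{\beta/\A}\,ds\le\A/\beta$. If $\A\le1$, then $\omega\asymp\A$ on $B(x,\ell_x)$. For $s\le t/2$ we have $s^{1/\A}\le2^{-1/\A}\p\ell_x$, so the integral of $g_\lambda(s,x,\cdot)$ over this ball is $\q1$.

(2) With $u=t\ell^{-\A}$, the function in the definition of $\Psi_\lambda$ is $\varphi(\ell)=r^{-d-\A}u^{1+d/\A}e^{-\lambda u}$. For the lower bound take $\ell=r\vee R$. For the upper bound use $\varphi(\ell)\le\ell^{-d-\A}\wedge C(\A_1)r^{-d-\A}$. Finally, $\varphi$ is unimodal, $t\ell^d\varphi(\ell)=ue^{-\lambda u}\p1$, and $\A t\int\varphi(|z|)\,dz=C/\lambda$. Together with (1), this bounds the integral of $h_\lambda$.

(3) Let $W(w)=(1+|w-y|)^{-d/2}$, so that $j(\cdot,y)\le W$. We claim that $\int j(z,w)W(w)\,dw\p W(z)$. On $\{|w-y|\ge|z-y|/2\}$ use $\int j(z,w)\,dw\p1$. On the complement use $j(z,w)\p(1+|z-y|)^{-d}$. Hence $j^{*n}(\cdot,y)\le C^nW$. The other bound follows from this, since $j(z,w)\le\omega(z)(1+|z-w|)^{-d}$ and, by H\"older's inequality, $\int(1+|z-w|)^{-d}W(w)\,dw\p1$.
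\end{proof}

Let $\bL$ be the operator \eqref{L} with the integral restricted to $|z|\le1$, and let $\bL^y$ be $\bL$ with coefficients frozen at $y$. Then
\begin{equation}\label{LA}
\bL^yf(w)=\frac12\tr\big(A(y)\nabla^2f(w)\big)+\frac12\int_{\{|z|\le1\}}\big(\delta_f(w;z)-\langle\nabla^2f(w)z,z\rangle\big)J(y,z)\,dz.
\end{equation}
In particular, $\bL$ maps $C_c^\infty$ into $C_c$. We use the following standard facts on martingale problems with domain $C_c^\infty$ and c\`adl\`ag paths.
\begin{itemize}
\item[(a)] If an operator maps into $C_0$ and satisfies the positive maximum principle, then a solution, possibly exploding, exists for every initial law \cite[Theorem 4.5.4]{EK}.
\item[(b)] If solutions exist and their one-dimensional distributions are determined by the initial law, then the problem is well posed and the solution is strong Markov \cite[Theorems 4.4.2 and 4.4.6]{EK}.
\item[(c)] If solutions exist and on each ball the operator agrees with a well-posed one, then it is well posed. The two solutions, stopped on leaving the ball, have the same law \cite[Theorems 4.6.1 and 4.6.2]{EK}.
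\item[(d)] (Meyer's construction.) Jumps with a kernel of bounded total rate can be added to a solution, and this gives a solution for the sum of the two operators. Up to the first added jump, the new process is the old one killed at that rate; see \cite{Mey} and \cite[Section 4.10]{EK}.
\end{itemize}
By (a) there is a solution $\bar X$ for $\bL$. It does not explode, since its jumps and $A$ are bounded. By (d) and \eqref{mom} there is a solution $X$ for $\LL$. Any solution for $\LL$ jumps from $x$ into $x+dz$ at rate $J(x,z)\,dz$ (the L\'evy system), and likewise for $\bL$.

\begin{lemma}\label{l:exit}
For both $X$ and $\bar X$,
\begin{equation}\label{exit}
\Pp_x(\tau_{B(x,\ell)}\le t)\p t\ell^{-\A(x)},\qquad0<\ell\le1.
\end{equation}
For $\bar X$ and all $\ell>0$,
\begin{equation}\label{Ea}
\Ee_x\A(\bar X_t)\p\A(x),\qquad\Pp_x(\tau_{B(x,1)}\le t)\p\A(x)t,\qquad\Pp_x(\tau_{B(x,\ell)}\le1)\p e^{-\ell}.
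\end{equation}
\end{lemma}

\begin{proof}
For \eqref{exit}, apply Dynkin's formula to a cut-off function at scale $\ell$, and use \eqref{mom} and \eqref{log}.

Next let $f=b^\beta$, where $b(w)=(\A(x)^{2/\beta}+|w-x|^2)^{1/2}$. Then $f(x)=\A(x)$ and $\A(w)\le(1+K)f(w)$, which implies $b(w)^{-\A(w)}\p1$. The diffusion part and the jumps of size at most $b(w)/2$ contribute $\p b(w)^{\beta-\A(w)}\p f(w)$ to $\bL f(w)$. The other jumps contribute
$$\p\A(w)\,b(w)^{-\A(w)}\int_{\{|z|\le1\}}|z|^{\beta-d}\,dz\p f(w).$$
So $\bL f\le Cf$, and the first bound in \eqref{Ea} follows. The second follows from the first, because $\bL|\cdot-x|^2=\tr A\p\A$. For the third, note that $f=\exp\sqrt{1+|\cdot-x|^2}$ also satisfies $\bL f\le Cf$.
\end{proof}

\subsection{Upper bounds for $q_0(t,x,y)$}
In this subsection and the next, $\A_1\in(0,1]$ is a free parameter, on which constants may depend. It need not be a lower bound for $\A$. Put
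$$\sigma=\beta\wedge(\A_1/2),\qquad\gamma=\sigma/6,\qquad\eta=\sigma/8,\qquad n=\lceil(1+d/\A_1)/\eta\rceil.$$
The function $\rho_b^s(w)=b^s(b+|w|)^{-d-s}$ decreases in $s$. For $s\in[\sigma,2]$ it satisfies
\begin{equation}\label{conv}
\int\rho_b^s(w)\,dw\p1,\qquad\rho_b^s*\rho_{b'}^s\p\rho_{b\vee b'}^s.
\end{equation}
To see the second bound at $|w|\le b\vee b'$, estimate the wider factor by its supremum. For larger $|w|$, one of the two arguments in the convolution has length at least $|w|/2$.

Write $\varrho^y(t,w)=\rho^\sigma_{t^{1/\A(y)}}(w)$. By (A1) we can fix $R_0\in(0,1/5)$ such that, whenever $\A(y)\ge\A_1$ and $|x-y|\le3nR_0$,
\begin{equation}\label{R0}
|\A(x)-\A(y)|\le\gamma/2,\qquad t^{\eta/2}\varrho^y(t,\cdot)\le\varrho^x(t,\cdot)\le t^{-\eta/2}\varrho^y(t,\cdot).
\end{equation}

\begin{lemma}\label{l:frozen}
Let $\A=\A(y)\ge\A_1$ and $b=t^{1/\A}$. The L\'evy process generated by $\bL^y$ has a smooth density $p^y(t,w)$, whose derivatives in $w$ are continuous in $(t,w,y)$. There is $c_0>0$ such that
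$$|\nabla^kp^y(t,w)|\p b^{-k}\rho_b^\A(w)\quad(0\le k\le4),\qquad p^y(t,w)\q b^{-d}\quad(|w|\le c_0b).$$
\end{lemma}

\begin{proof}
The characteristic exponent $\psi^y$ is real, and it is continuous in $y$ by \eqref{LA}. By \eqref{mom}, $\psi^y(\xi)\p|\xi|^\A$. Using only $a(y)$ and the jumps below $1/|\xi|$, we get $\psi^y(\xi)\q|\xi|^\A$ for $|\xi|\ge1$. Fourier inversion gives smoothness, continuity and $p^y(t,0)\q b^{-d}$.

Remove the jumps of size in $(b,1]$. What remains at time $t$, divided by $b$, has characteristic function $e^{-\phi}$. Here $\phi(\xi)\q|\xi|^{\A_1}$ for $|\xi|\ge1$, and $|\nabla^k\phi(\xi)|\le C_k(1+|\xi|)$ for $k\ge1$, by \eqref{mom}. So its density lies in a bounded subset of the Schwartz space. The removed part is an independent compound Poisson variable with intensity $tJ(y,z)\I_{\{b<|z|\le1\}}\p\rho_b^\A(z)$. By \eqref{conv}, the $i$th convolution power of this intensity is at most $C^i\rho_b^\A$. Summing the exponential series gives the upper bounds. The lower bound follows from the case $k=1$ and the bound at $w=0$.
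\end{proof}

Fix a smooth $\chi$ with $\I_{B(0,R_0)}\le\chi\le\I_{B(0,2R_0)}$. Let $\mathcal A$ be either $\LL$ or $\bL$. For $\A(y)\ge\A_1$ define the continuous kernels
$$p_0(t,x,y)=\chi(x-y)p^y(t,x-y),\qquad q_0(t,x,y)=\mathcal Ap_0(t,\cdot,y)(x)-\partial_tp_0(t,x,y).$$

\begin{proposition}\label{p:q0}
If $\A(y)\ge\A_1$, then
\begin{equation}\label{q0}
|q_0(t,x,y)|\p\begin{cases}t^{-1+2\eta}\varrho^y(t,x-y),&|x-y|\le3R_0,\\ j(x,y),&|x-y|>3R_0.\end{cases}
\end{equation}
When $\mathcal A=\bL$, the kernel $q_0$ vanishes for $|x-y|>2$. If $f\in C_c(\{\A>\A_1\})$, then $\int p_0(t,x,y)f(y)\,dy\to f(x)$ boundedly and pointwise as $t\downarrow0$.
\end{proposition}

\begin{proof}
For $|x-y|>3R_0$, $q_0$ is the integral of $p_0(t,x+z,y)$ against the jump kernel, and only $|z|\ge|x-y|-2R_0$ contributes. This gives the second line of \eqref{q0} and the statement on the support.

Let $|x-y|\le3R_0$, $\A=\A(y)$ and $b=t^{1/\A}$. We claim that, if $|\nabla^kf|\p b^{-k}\rho_b^\A$ for $k\le4$, then
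\begin{equation}\label{op}
|\bL^yf|\p t^{-1}b^{-3\gamma}\rho_b^\A,\qquad|(\bL^x-\bL^y)f|\p|x-y|^\beta\,t^{-1}b^{-3\gamma}\rho_b^\A.
\end{equation}
Put $s=\A+\gamma$ if $\A\le2-2\gamma$, and $s=2+\gamma$ otherwise. Then $\A+\gamma\le s\le\A+3\gamma$ and $|s-2|\ge\gamma$. For $|z|\le1$, \eqref{dJ} and \eqref{R0} give
$$J(y,z)\p|z|^{-d-s},\qquad|J(x,z)-J(y,z)|\p|x-y|^\beta|z|^{-d-s}.$$
In the first case $a(x)=a(y)=0$, and we use \eqref{L}. In the second case we use \eqref{LA} and (A3). It remains to integrate against $|z|^{-d-s}$. On $\{|z|\le b\}$, Taylor's formula of order two, respectively four, gives $\p b^{-s}\rho_b^\A$. On $\{|z|>b\}$ we have $|z|^{-d-s}\p b^{-s}\rho_b^\A(z)$, so \eqref{conv} gives the same bound for the term $\delta_f$. In the second case, the remaining terms containing $\nabla^2f$ are $\p b^{-2}(1+b^{2-s})\rho_b^\A\p b^{-s}\rho_b^\A$. This proves \eqref{op}.

Now take $f=p^y(t,\cdot)$ and $w=x-y$. For $\mathcal A=\bL$,
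$$q_0(t,x,y)=(\bL^x-\bL^y)(\chi f)(w)+\big[\bL^y(\chi f)-\chi\bL^yf\big](w).$$
If $|w|<R_0/2$, the bracket involves only jumps larger than $R_0/2$, so it is $\p1$. Otherwise we apply the first bound in \eqref{op} to both of its terms. Since $|w|^\beta\rho_b^\A\le b^\sigma\rho_b^{\A-\sigma}\le b^\sigma\rho_b^\sigma$ and $3\sigma/2\le\A$, we get
$$|q_0|\p1+t^{-1}b^{\sigma/2}\rho_b^\sigma(w)\p t^{-1}b^{\sigma/2}\rho_b^\sigma(w)\le t^{-1+2\eta}\varrho^y(t,w).$$
For $\mathcal A=\LL$ there is the extra term $-p_0\int_{\{|z|>1\}}J(x,z)\,dz$, which obeys the same bound.

For the last assertion, \eqref{log} shows that $t^{1/\A(y)}+|x-y|\asymp r+|x-y|$ on the support of $p_0$. Hence $p_0(t,x,y)\p\rho_r^\sigma(x-y)$. This gives boundedness, and it settles the case $x\notin\operatorname{supp}f$. Otherwise substitute $y=x+rv$. The computation for \eqref{op}, applied to a cosine and with $x,y$ interchanged, gives for fixed $v$ and $\xi$
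$$t\,|\psi^{x+rv}(\xi/r)-\psi^x(\xi/r)|\le C(v,\xi)\,r^{\beta-3\gamma}\to0.$$
By Fourier inversion, $r^d\big(p^{x+rv}(t,rv)-p^x(t,rv)\big)\to0$. Dominated convergence in $v$ finishes the proof.
\end{proof}

\subsection{Existence, uniqueness and first estimates}
\emph{From here to the end of Section \ref{s4} we assume that $\inf\A>0$.} This assumption is used only qualitatively: no constant in the statements depends on $\inf\A$.

\begin{proposition}\label{p:ex}
{\rm(1)} The martingale problems for $\LL$ and $\bL$ are well posed. Their solutions have transition densities $p$ and $\bar p$, which are jointly continuous, and bounded for each $t$. The function $m(t,y):=\int\bar p(t,x,y)\,dx$ is bounded and continuous on $(0,1]\times\R^d$.

{\rm(2)} Let $\A_1\in(0,1]$ and $\mathcal A=\bL$. Then
\begin{align}
\bar p(t,x,y)&=p_0(t,x,y)+\bar p\cv q_0(t,x,y)&&\text{if }\A(y)>\A_1,\label{duh}\\
|\bar p-p_0|(t,x,y)&\p t^{\eta/2}\varrho^y(t,x-y)+t&&\text{if }\A(y)\ge2\A_1.\label{err}
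\end{align}
\end{proposition}

\begin{proof}
By \eqref{q0} and \eqref{R0}, $\int_{\{\A\ge\A_1\}}|q_0(t,x,y)|\,dy\p t^{-1+\eta}$. Let $\mu_t$ be the law at time $t$ of any solution for $\mathcal A$, and let $f\in C_c(\{\A>\A_1\})$. Apply Dynkin's formula to $(s,x)\mapsto\int p_0(t+\e-s,x,y)f(y)\,dy$, and let $\e\downarrow0$. By Proposition \ref{p:q0}, $\mu_t$ has on $\{\A>\A_1\}$ the density
\begin{equation}\label{mu}
\int p_0(t,x,y)\,\mu_0(dx)+\int_0^t\int q_0(t-s,x,y)\,\mu_s(dx)\,ds.
\end{equation}
Write $q_0=q'+q''$, where $q'=q_0\I_{\{|x-y|\le3R_0\}}$. Then $q''$ is bounded. Let $\A(y)\ge2\A_1$ and $1\le k\le n$. All points that occur in $(q')^{\cv k}(t,x,y)$ lie within $3nR_0$ of $y$. So \eqref{conv} and \eqref{R0} give
\begin{equation}\label{qk}
|(q')^{\cv k}|\p t^{-1+k\eta}\varrho^y(t,x-y),\qquad|p_0\cv(q')^{\cv k}|\p t^{\eta/2}\varrho^y(t,x-y).
\end{equation}
In particular, $|(q')^{\cv n}(t,x,y)|\p1$.

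(1) Take $\A_1=\frac12\inf\A$. Then the integrals of $|q_0(t,x,y)|$ in $x$ and in $y$ are both $\p t^{-1+\eta}$. Iterating \eqref{mu}, we see that $\mu_t$ is obtained from $\mu_0$ by the kernel $\sum_{k\ge0}p_0\cv q_0^{\cv k}$. By (b), the problem is well posed.

The kernel $q_0^{\cv n}$ is bounded, because $(q')^{\cv n}$ and every product containing a factor $q''$ are. Hence the term of index $n+k$ in the series is at most $C^{k+1}/\Gamma(1+k\eta)$. Each term is continuous. Indeed, $p_0$ and $q_0$ are $\p t^{-C}(1+|x-y|)^{-d-\A_1}$, so dominated convergence applies away from the ends of each time integral, and the ends contribute uniformly little. Integrating the series in $x$ shows that $m$ is bounded. Its continuity follows in the same way from \eqref{duh}, which is \eqref{mu} for $\mu_0=\delta_x$.

(2) For any $\A_1$, \eqref{mu} and continuity give \eqref{duh}. Substituting \eqref{duh} repeatedly into the term containing $q'$, we obtain, for $\A(y)\ge2\A_1$,
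$$\bar p=\sum_{k=0}^{n-1}(p_0+\bar p\cv q'')\cv(q')^{\cv k}+\bar p\cv(q')^{\cv n}.$$
Since $\bar p(s,x,\cdot)$ is a probability density, $\bar p\cv q''$ and $\bar p\cv(q')^{\cv n}$ are $\p t$ in absolute value. Now \eqref{qk} gives \eqref{err}.
\end{proof}

We record some consequences. By \eqref{err} and Lemma \ref{l:frozen}, there is $t_0>0$ such that, for $\A(y)\ge2\A_1$,
\begin{align}
\bar p(t,x,y)&\p\big(t^{1/\A(y)}+(|x-y|\wedge1)\big)^{-d},\label{rough}\\
\bar p(t,x,y)&\q t^{-d/\A(y)}\qquad\text{if }t\le t_0\text{ and }|x-y|\le c_0t^{1/\A(y)}.\label{near}
\end{align}
By (d) and \eqref{mom}, $p\q\bar p$, with a constant independent of $\A_1$.

By continuity, the Chapman--Kolmogorov equation holds pointwise. So $p(t-s,X_s,y)$ and $\bar p(t-s,\bar X_s,y)$, $0\le s<t$, are non-negative martingales. By \eqref{err}, $\bar p(s,\cdot,y)\to0$ as $s\downarrow0$, uniformly outside each neighbourhood of $y$. Optional stopping therefore gives, for stopping times $S$ and open sets $D$,
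\begin{align}
p(t,x,y)&\ge\Ee_x\big[p(t-S,X_S,y);\,S<t\big],\label{stop1}\\
\bar p(t,x,y)&=\Ee_x\big[\bar p(t-\tau_D,\bar X_{\tau_D},y);\,\tau_D<t\big]\qquad\text{if }y\notin\overline D.\label{stop}
\end{align}

\section{Upper Bound Estimates}\label{s3}

\subsection{Integration over the starting point}

\begin{proposition}\label{p:m}
We have $m(t,y)\asymp1$ for all $t\in(0,1]$ and $y\in\R^d$.
\end{proposition}

\begin{proof}
Let $t\le t_1\le1$ and $M=1+\sup_{s\le t_1}\|m(s,\cdot)\|_\infty<\infty$. Take $\A_1=\beta/16$ and integrate \eqref{duh} in $x$. By Lemma \ref{l:frozen} and Proposition \ref{p:q0},
\begin{equation}\label{m1}
|m(t,y)-1|\p t^\eta M\qquad\text{if }\A(y)\ge\beta/8.
\end{equation}
We extend this to $U=\{\A<\beta/4\}$. Let $\phi_\e$ be a standard even mollifier supported in $B(0,\e)$, with $\e$ small, and put $m_\e(t,\cdot)=\phi_\e*m(t,\cdot)$. Integrate Dynkin's formula for $\phi_\e(\cdot-y)$ over the starting point. This gives $m_\e(0,\cdot)=1$ and
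\begin{equation}\label{comm}
\partial_tm_\e(t,y)=\bL m_\e(t,\cdot)(y)+\int m(t,w)\,(\bL^w-\bL^y)\phi_\e(w-y)\,dw.
\end{equation}
Let $y\in U$. The diffusion part does not occur in the last integral, because $\A<2$ on $B(y,\e)$. If $\delta_{\phi_\e}(w-y;z)\ne0$, then $|w-y|\le\e+|z|$, and
$$|J(w,z)-J(y,z)|\p(\e+|z|)^\beta|z|^{-d-\beta/2},\qquad|z|\le1.$$
For small $|z|$ this follows from \eqref{dJ}, since $\A(w)\le\beta/3$. For $|z|$ bounded below it is trivial. Also $\int|\delta_{\phi_\e}(w;z)|\,dw\p1\wedge(|z|/\e)^2$. So the absolute value of the last term of \eqref{comm} is
$$\p M\int_{\{|z|\le1\}}(\e+|z|)^\beta\big(1\wedge(|z|/\e)^2\big)|z|^{-d-\beta/2}\,dz\p M.$$
Apply Dynkin's formula to $m_\e(t-s,\bar X_s)$ up to $\tau=t\wedge\tau_U$. We get
$$|m_\e(t,y)-\Ee_ym_\e(t-\tau,\bar X_\tau)|\p tM.$$
If $\tau=t$, then $m_\e(t-\tau,\bar X_\tau)=1$. Otherwise \eqref{m1} holds on $B(\bar X_\tau,\e)$. Letting $\e\downarrow0$, we obtain $|m(t,y)-1|\p t^\eta M$ for all $y$.

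For a small constant $t_1$ this yields $M\p1$, and then $1/2\le m\le2$ for $t\le t_1$. The identity $m(t+s,y)=\int m(t,w)\bar p(s,w,y)\,dw$ extends the result to $t\le1$.
\end{proof}

\subsection{Rough upper bounds}

\begin{proposition}\label{p:rough}
For all $x\neq y$,
\begin{equation}\label{U}
\bar p(t,x,y)\p\begin{cases}\A(x)R^{-d}\big(1\wedge tR^{-\A(x)}\big),&R\le5,\\ \A(x)\,t\,e^{-R},&R\ge1.\end{cases}
\end{equation}
Moreover, for every $\A_1>0$,
\begin{equation}\label{diag}
\sup_y\bar p(t,x,y)\le C(\A_1)\,r^{-d}\qquad\text{if }\A(x)\ge\A_1.
\end{equation}
\end{proposition}

\begin{proof}
Fix $y$ and $t_1\le1$. By \eqref{rough},
$$N:=\sup\big\{(|w-y|\wedge1)^d\,\bar p(s,w,y):\ s\le t_1,\ w\in\R^d\big\}<\infty.$$

{\bf Step 1.} Let $t\le t_1$, $0<R\le5$ and $\tau=\tau_{B(x,R/2)}$. We show that
\begin{equation}\label{star}
\bar p(t,x,y)\p(1+N)R^{-d-\A(x)}E,\qquad\text{where }E=\Ee_x\int_0^{t\wedge\tau}\A(\bar X_s)\,ds.
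\end{equation}
Use \eqref{stop}. By \eqref{log}, jumps from $w\in B(x,R/2)$ into $B(y,R/4)$ have density $\p\A(w)R^{-d-\A(x)}$. By the L\'evy system and Proposition \ref{p:m}, the event $\bar X_\tau\in B(y,R/4)$ contributes $\p R^{-d-\A(x)}E$.

On the complementary event, $|\bar X_\tau-x|\le5(|\bar X_\tau-y|\wedge1)$. Hence $\bar p(t-\tau,\bar X_\tau,y)\p Nf(\bar X_\tau)$, where
$$f(w)=|w-x|^2\,(R^2+|w-x|^2)^{-1-d/2}.$$
We have $f(x)=0$, $|\nabla^2f|\p R^{-d-2}$ and $f(w)\le|w-x|^{-d}$. Splitting the jumps at size $R$, we find $\bL f(w)\le C\A(w)R^{-d-\A(x)}$ on $B(x,R/2)$. Dynkin's formula now gives \eqref{star}.

{\bf Step 2.} We have
\begin{equation}\label{E}
E\p\A(x)t,\qquad\text{and}\qquad E\p\A(x)R^{\A(x)}\ \text{ if }\A(x)\le1.
\end{equation}
The first bound follows from \eqref{Ea}. It implies the second, unless $R^{\A(x)}$ is below a small constant. In that case $R\le\ell_x$, by \eqref{lx}. From any $w\in B(x,R/2)$, jumps of size in $(R,1]$ then occur at rate $\q R^{-\A(w)}-1\q R^{-\A(x)}$. Each of them leaves the ball, so $\Ee_x\tau\p R^{\A(x)}$. Since $\A\le2\A(x)$ on the ball, \eqref{E} follows.

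{\bf Step 3.} Let $\A_0\in(0,1/2]$ and suppose that $\A(y)\le\A_0$. If $\A(x)>2\A_0$, then $R\ge(\A_0/K)^{1/\beta}$. So \eqref{star} and \eqref{E} give, for $R\le5$,
$$(R\wedge1)^d\,\bar p(t,x,y)\le\begin{cases}C\A_0(1+N),&\A(x)\le2\A_0,\\ C(\A_0)\,t_1(1+N),&\A(x)>2\A_0.\end{cases}$$
By \eqref{stop} with $D=\{w:|w-y|>5\}$, points with $R>5$ do not increase $N$. Choose first $\A_0$ and then $t_1$ so small that $N\le(1+N)/2$. Then $N\le1$. If instead $\A(y)\ge\A_0$, then $N\p1$ by \eqref{rough}.

In the Chapman--Kolmogorov equation, the intermediate point is at distance at least $R/2$ from $x$ or from $y$. By Proposition \ref{p:m}, doubling $t_1$ therefore multiplies $\sup_yN$ by at most a constant. Hence $N\p1$ also for $t_1=1$. Together with \eqref{star} and \eqref{E}, this proves \eqref{U} for $R\le5$.

{\bf Step 4.} For $R>5$, apply \eqref{stop} with $B(x,1)$, and then with $B(w,R-4)$, where $w$ is the first exit position. The second exit position is at distance at least $1$ from $y$. So \eqref{Ea} gives \eqref{U}.

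Finally, \eqref{diag} follows from \eqref{U} if $R\ge r\wedge\ell_x$. Otherwise $\A(y)\ge3\A_1/4$ and $r^{\A(y)}\asymp t$, so \eqref{rough} applies.
\end{proof}

\begin{corollary}\label{c:mass}
We have $\int(1+|w-y|)^{d+2}\,\bar p(t,w,y)\,dw\p1$. There are $c_1\in(0,1)$ and $L\ge1$ such that $\int_{B(y,\ell)}\bar p(t,w,y)\,dw\q1$ if $\ell=L$, or if $\ell\le1$ and $t\le c_1\ell^{\A(y)}$.
\end{corollary}

\begin{proof}
The first assertion and the case $\ell=L$ follow from Proposition \ref{p:m} and the second line of \eqref{U}. For $\ell\le1$ use in addition that, by \eqref{U} and \eqref{log},
\[
\int_{\{|w-y|\ge\ell\}}\bar p(t,w,y)\,dw\p t+t\int_{\{\ell\le|v|\le1\}}\frac{\A(y)+|v|^\beta}{|v|^{d+\A(y)}}\,dv\p t\ell^{-\A(y)}.\qedhere
\]
\end{proof}

\subsection{Sharp upper bounds for large orders}

\begin{lemma}\label{l:gauss}
There is $\lambda>0$ such that, for the process $\bar X$, for $\A(x)\ge1/2$ and for all $\ell>0$,
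$$\Pp_x(\tau_{B(x,\ell)}\le t)\p e^{-4\lambda\ell^2/r^2}+\omega_\lambda(t,x),\qquad
\Ee_x\int_0^t\omega(\bar X_s)\,ds\p t\,\omega_\lambda(t,x).$$
\end{lemma}

\begin{proof}
Let $D=\R^d$ if $(2-\A(x))\log(1/r)\le1$, and $D=B(x,\sqrt r)$ otherwise. In both cases
\begin{equation}\label{D}
r^{-\A(z)}\p r^{-\A(x)}=1/t,\qquad z\in D.
\end{equation}
Put $v(z)=1+|z-x|/r$. Let $T$ be the first time $s$ at which $|\bar X_s-\bar X_{s-}|>r/v(\bar X_{s-})$, and let $S=T\wedge\tau_D$.

{\bf Step 1.} For $\lambda_0\in(0,1)$ and $0\le s\le t$, set
$$V(s,z)=\exp\Big(\frac{2\lambda_0t}{t+s}\,\frac{|z-x|^2}{r^2}-\frac{C_1s}t\Big).$$
On $B(z,r/v(z))$ the exponent varies by a bounded amount. So on this ball,
$$|\nabla^2V(s,\cdot)|\p r^{-2}\big(1+\lambda_0^2|z-x|^2/r^2\big)V(s,z).$$
By \eqref{mom} and \eqref{D}, at $z\in D$ the diffusion part and the jumps of size at most $r/v(z)$ contribute $\p t^{-1}(1+\lambda_0^2|z-x|^2/r^2)V$ to $\bL V$. On the other hand,
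$$\partial_sV\le-t^{-1}\big(C_1+\lambda_0|z-x|^2/(2r^2)\big)V.$$
Take $\lambda_0$ small and $C_1$ large. Then $V(s,\bar X_s)\I_{\{s<T\}}$, stopped at $\tau_D$, is a supermartingale. Hence
\begin{equation}\label{G1}
\Pp_x\big(\tau_{B(x,\ell)}\le t\wedge\tau_D,\ \tau_{B(x,\ell)}<T\big)\p e^{-\lambda_0\ell^2/r^2}.
\end{equation}

{\bf Step 2.} Let $\lambda=\lambda_0/100$, and let $G$ be the density of the measure $\Ee_x\int_0^{t\wedge S}\I_{\{\bar X_s\in\cdot\}}\,ds$. We claim that
\begin{equation}\label{G2}
v(z)^2G(z)\p\int_0^tg_\lambda(s,x,z)\,ds\qquad\text{for a.e. }z.
\end{equation}
Suppose that $|z-x|\le4r$, and put $s_0=(|z-x|/4)^{\A(x)}\le t$. For $s\ge s_0/2$, \eqref{diag} gives $\bar p(s,x,z)\p s^{-d/\A(x)}\p g_\lambda(s,x,z)$. By \eqref{U},
$$\int_0^{s_0/2}\bar p(s,x,z)\,ds\p s_0|z-x|^{-d}\p\int_{s_0/2}^{s_0}g_\lambda(s,x,z)\,ds.$$
Suppose that $|z-x|>4r$, and stop at $\tau_{B(x,\ell)}$ for rational $\ell<|z-x|/2$. If this time is less than $S$, the stopped position is at distance at least $r$ from $z$. From there $\bar p(\cdot,\cdot,z)\p r^{-d}$, by \eqref{U}. So \eqref{G1} gives $G(z)\p tr^{-d}e^{-\lambda_0|z-x|^2/(4r^2)}$. For $s\in[t/2,t]$ we have $g_\lambda(s,x,z)\ge r^{-d}e^{-16\lambda|z-x|^2/r^2}$. This proves \eqref{G2}.

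{\bf Step 3.} By \eqref{D}, jumps from $z\in D$ larger than $r/v(z)$ occur at rate
$$\p\omega(z)\,(v(z)/r)^{\A(z)\vee(1/2)}\p\omega(z)v(z)^2/t.$$
So \eqref{G2} gives $\Pp_x(T\le t\wedge\tau_D)\p\omega_\lambda(t,x)$.

If $D\ne\R^d$, then $2-\A(x)>1/\log(1/r)$. By (A1), $\omega\q1/\log(1/r)$ on $B(x,cr)$ for a small constant $c$. By \eqref{G1},
$$\Pp_x(\tau_D\le t,\ \tau_D<T)\p e^{-\lambda_0/r}\p1/\log(1/r)\p\omega_\lambda(t,x).$$
Thus $\Pp_x(S\le t)\p\omega_\lambda(t,x)$ in both cases. With \eqref{G1} this gives the first assertion. With \eqref{G2} and $\omega\le1$ it gives the second.
\end{proof}

\begin{proposition}\label{p:large}
If $\A(x)\ge1/2$, then
\begin{equation}\label{sharp}
\bar p(t,x,y)\p h_\lambda(t,x,y)+t\,\omega_\lambda(t,x)\,e^{-R/4}\,\I_{\{R>1\}}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{diag} we may assume that $R>r$. Put $k=R^{-d-\A(x)}$ if $R\le1$, and $k=e^{-R/4}$ otherwise. Use \eqref{stop} with $\tau=\tau_{B(x,R/2)}$. Jumps of $\bar X$ from $w\in B(x,R/2)$ into $B(y,R/4)$ have density $\p\omega(w)k$. For $w\notin B(y,R/4)$ and $s\le t$, \eqref{U} and \eqref{log} give $\bar p(s,w,y)\p tk$. By Proposition \ref{p:m} and Lemma \ref{l:gauss},
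$$\bar p(t,x,y)\p k\,\Ee_x\int_0^t\omega(\bar X_s)\,ds+tk\,\Pp_x(\tau\le t)\p tk\big(\omega_\lambda(t,x)+e^{-\lambda R^2/r^2}\big).$$
It remains to note that $tk\le r^{-d}$, and that $k\p\Psi_\lambda$ for $R\le1$.
\end{proof}

\subsection{Sharp upper bounds for small orders}

\begin{proposition}\label{p:small}
For some constant $\lambda>0$, \eqref{sharp} also holds when $\A(x)\le1/2$.
\end{proposition}

\begin{proof}
Write $\A=\A(x)$, so that $\omega_\lambda(t,x)\asymp\A$. The case $R>1$ is contained in \eqref{U}. For $R\le1$ we must show that $\bar p\p\A t\Psi_\lambda$.

Put $b=(t/2)^{1/(2\A)}$. If $R\ge b^2$, then $tR^{-\A}\le2$, and \eqref{U} suffices. If $\A$ is bounded below, then \eqref{U}, \eqref{diag} and Lemma \ref{l:h}(2) suffice. So we assume that $R<b^2$ and that $\A$ is below a small constant. By continuity it is enough to treat almost every $y$.

Put $D=B(x,b)$ and $\Delta=Kb^\beta$, so that the order on $D$ lies in $[\A-\Delta,\A+\Delta]$. For small $\A$, uniformly in $t\le1$,
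$$b^d\le\A,\qquad b\le1/2,\qquad\Delta\le\A^2,\qquad t^{-\Delta/\A}\le2.$$
Taking $\ell=b^2$ in the definition of $\Psi_\lambda$ gives
\begin{equation}\label{floor}
\A t\Psi_\lambda(t,x,y)\q\A b^{-2d}\ge b^{-d}.
\end{equation}
By \eqref{U} and the strong Markov property, the paths that leave $D$ contribute $\p b^{-d}$ to $\bar p(t,x,y)$. It remains to estimate the density killed on leaving $D$.

{\bf Step 1.} Mark each jump of $\bar X$ from a point $w$ independently, with probability $\theta(w)=\frac12(1-\A(w))^+$. For dyadic $\ell\le1$, let $f_\ell(s,w,y)$ be the density of $\bar X$ killed on leaving $D$ or at the first marked jump larger than $\ell$. We have to bound $f_1$.

Deleting the marked jumps larger than $\ell$ amounts to replacing $\kappa(w,z)$ by $\kappa(w,z)(1-\theta(w)\I_{\{|z|>\ell\}})$. Since $\theta$ vanishes where the order exceeds $1$, \eqref{dJ} shows that (A1)--(A3) still hold, with a larger $K$ independent of $\ell$. So Propositions \ref{p:m} and \ref{p:rough} apply to the corresponding kernel $\bar p_\ell$, uniformly in $\ell$. In $D$ the deleted jumps have rate at least $c(\ell^{-\A+\Delta}-1)$. By (d),
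\begin{equation}\label{kill}
f_\ell(s,w,y)\p\exp(-cs\ell^{-\A+\Delta})\,\bar p_\ell(s,w,y).
\end{equation}
Decomposing at the first marked jump of size in $(\ell,2\ell]$, we have
$$(f_{2\ell}-f_\ell)(t,x,y)=\int_0^t\!\int_D\!\int_{\{\ell<|z|\le2\ell\}}f_\ell(s,x,w)\,\theta(w)J(w,z)\,f_{2\ell}(t-s,w+z,y)\,dz\,dw\,ds.$$
Here $J\p\A\ell^{-d-\A-\Delta}$. Insert \eqref{kill}, integrate in $z$ by Proposition \ref{p:m}, and then integrate in $w$. With a smaller $c$, we obtain
$$(f_{2\ell}-f_\ell)(t,x,y)\p\A\,Q(\ell),\qquad Q(\ell):=t\ell^{-d-\A-\Delta}\exp(-ct\ell^{-\A+\Delta}).$$
For the dyadic $\ell\in[R,2R)$ we have $t\ell^{-\A}\ge1$. So \eqref{kill} and \eqref{U} give $f_\ell(t,x,y)\p\A Q(\ell)$ for this $\ell$. Altogether $f_1(t,x,y)\p\A\sum Q(\ell)$, where the sum is over dyadic $\ell\in[R,1]$.

{\bf Step 2.} We show that $\sum Q(\ell)\p t\Psi_\lambda$. The numbers $u=t\ell^{-\A}$ form a geometric sequence with ratio $2^\A$, and
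$$1\le\ell^{-\Delta}=(u/t)^{\Delta/\A}\le2(1\vee u)^\A.$$
If $u>\A^{-3}$, then, since $1/\A<u^{1/3}$ and $\A$ is small,
$$Q(\ell)\le2t^{-d/\A}u^{2+d/\A}e^{-c\sqrt u/2}\le2t^{-d/\A}u^{-1}.$$
These terms sum to $\p t^{-d/\A}\le b^{-2d}$, which is acceptable by \eqref{floor}.

If $u\le\A^{-3}$, then $\ell^{-\Delta}\p1$. So for a constant $\lambda>0$,
$$Q(\ell)\p Q'(\ell):=t\ell^{-d-\A}e^{-2\lambda u}\le e^{-\lambda u}\,t\Psi_\lambda(t,x,y).$$
Over the terms with $u\ge1/(4\lambda\A)$ we have $\sum e^{-\lambda u}\le\sum(\lambda u)^{-1}\p1$. For $u<1/(4\lambda\A)$ we have $Q'(2\ell)/Q'(\ell)\le2^{-d+2\lambda\A u}\le2^{-1/2}$. Hence the remaining terms sum to at most a constant times the first of them. This completes the proof.
\end{proof}

\subsection{Adding the long jumps}

\begin{proposition}\label{p:upper}
There is $\lambda>0$ such that $p\p H_\lambda$ everywhere and $p\p h_\lambda$ for $R\le1$. Moreover, $p(t,x,y)\p R^{-d/2}$ for $R\ge1$.
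\end{proposition}

\begin{proof}
We have $J(z,w-z)\I_{\{|w-z|>1\}}\p j(z,y)(1+|w-y|)^{d+2}$. By Corollary \ref{c:mass},
$$\int_{\{|w-z|>1\}}J(z,w-z)\,\bar p(s,w,y)\,dw\le C_2\,j(z,y).$$
Decompose the paths of $X$ according to the number of jumps larger than $1$, using (d). This gives
\begin{equation}\label{meyer}
p\le\sum_{n=0}^\infty C_2^n\,\KK^n\bar p,
\end{equation}
first for almost every $y$ and then, by continuity, for all $y$.

Take $\lambda$ so small that Lemma \ref{l:gauss} and Propositions \ref{p:large} and \ref{p:small} hold. By \eqref{Kn} and Lemma \ref{l:h}(3), the terms of \eqref{meyer} with $n\ge1$ sum to
$$\p\Ee_x\int_0^t\big(\omega(\bar X_s)\wedge(1+|\bar X_s-y|)^{-d/2}\big)\,ds\p\big(t\,\omega_\lambda(t,x)\big)\wedge(1+R)^{-d/2}.$$
Here we used Lemma \ref{l:gauss}, \eqref{Ea} and Lemma \ref{l:h}(1). Since $\Psi_\lambda\ge e^{-\lambda}$ for $R\le1$, the last two assertions follow from \eqref{sharp} and \eqref{U}.

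For the first assertion we check that
\begin{equation}\label{tail}
t\,\omega_\lambda(t,x)(1+R)^{-d-2}\p\KK h_{\lambda/2}(t,x,y).
\end{equation}
Note that $j(z,y)\ge\omega(z)(1+R)^{-d-2}(1+|z-x|)^{-d-2}$. If $\A(x)\ge1/2$, then \eqref{tail} follows from $(1+|z-x|)^{-d-2}g_{\lambda/2}(s,x,z)\q g_\lambda(s,x,z)$. If $\A(x)\le1/2$, then $\omega\asymp\omega_\lambda(t,x)$ on $B(x,\ell_x)$. For $s\le ct$, \eqref{sharp}, \eqref{exit} and \eqref{lx} give
$$\int_{B(x,\ell_x)}h_\lambda(s,x,z)\,dz\q\Pp_x\big(\bar X_s\in B(x,\ell_x)\big)\ge1/2,$$
and \eqref{tail} follows again. Thus $\bar p\p h_{\lambda/2}+\KK h_{\lambda/2}$. Insert this into \eqref{meyer} and decrease $\lambda$.
\end{proof}

\section{Lower Bound Estimates}\label{s4}

In this section we work with $X$. Put $j_\ell(z,y)=\omega(z)(\ell+|z-y|)^{-d-\A(z)}$, so that $j_1=j$.

\begin{lemma}\label{l:jump}
Suppose that $\ell=1$, or that $\ell\le1$ and $t\le c_1\ell^{\A(y)}$. Then
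$$p(t,x,y)\q\Ee_x\int_0^tj_\ell(X_s,y)\,ds.$$
In particular, $p\q\KK p$.
\end{lemma}

\begin{proof}
In the first case replace $\ell$ by the constant $L$ of Corollary \ref{c:mass}, noting that $j_L\asymp j_1$. Let $B=B(y,\ell)$. Mark a jump from $z$ to $w\in B$ with probability $K^{-1}j_\ell(z,y)/J(z,w-z)\le1$. Marked jumps land uniformly in $B$. They occur at rate $V(z)=K^{-1}|B|\,j_\ell(z,y)$, and $V\p\ell^{-\A(y)}\p1/t$ by \eqref{log}.

Let $S$ be the time of the first marked jump. By the strong Markov property at $S$, the expected number of marked jumps before $t$ satisfies
$$\Ee_x\int_0^tV(X_s)\,ds\le\Pp_x(S<t)\,(1+t\|V\|_\infty)\p\Pp_x(S<t).$$
On the other hand, \eqref{stop1}, $p\q\bar p$ and Corollary \ref{c:mass} give $p(t,x,y)\q|B|^{-1}\Pp_x(S<t)$.
\end{proof}

\subsection{Large orders}

\begin{proposition}\label{p:low1}
There is $\Lambda>0$ such that $p(t,x,y)\q h_\Lambda(t,x,y)$ for all $y$, if $\A(x)\ge1/2$.
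\end{proposition}

\begin{proof}
Put $\ell=r+R$. We first note that
\begin{equation}\label{jump}
p(t',z,y)\q\Ee_z\int_0^{t'}j_\ell(X_s,y)\,ds,\qquad t'\le t,\ z\in\R^d.
\end{equation}
Indeed, let $C_3$ be a large constant. If $C_3\ell\le1$, then $(C_3\ell)^{\A(y)}\asymp(C_3\ell)^{\A(x)}\ge C_3^{1/2}t$, so Lemma \ref{l:jump} applies with radius $C_3\ell$. Otherwise we apply it with radius $1$.

{\bf Step 1.} We prove the Gaussian lower bound. The idea is to chain towards $y$ as long as the order is close to $2$, and to jump to $y$ as soon as it is not. For a small constant $\e\in(0,1)$ and a large integer $n_0$, put
$$n=n_0\vee\lceil R^2/(\e r)^2\rceil,\qquad s=t/n,\qquad b=\e r/\sqrt n,\qquad x_i=x+\tfrac in(y-x).$$
Then $|x_{i+1}-x_i|\le b\le n^{-1/2}$. Choose $n_0$ so large that $s\le t_0$, with $t_0$ from \eqref{near} for $\A_1=1/2$, and that
\begin{equation}\label{oscb}
|\A(z)-\A(z')|\le1/(2\log n)\le1/4\qquad\text{for }|z-z'|\le3b.
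\end{equation}
Let $k$ be the least $i\in\{0,\dots,n-1\}$ with $(2-\A(x_i))\log n>1$. Let $k=n$ if there is no such $i$.

Suppose that $k\ge1$, and let $z\in B(x_i,b)$ with $i\le k$. By \eqref{oscb}, $(2-\A(z))\log n\le3/2$. Moreover, $|\A(z)-\A(x)|\log(1/r)\p1$. For $n\ge1/r$ this follows from the previous bound at $z$ and at $x$. For $n<1/r$ it follows from $|z-x|\le2r\sqrt n\le2\sqrt r$. Hence
$$s^{1/\A(z)}=r^{\A(x)/\A(z)}n^{-1/\A(z)}\asymp r/\sqrt n,$$
with constants independent of $\e$. Fix $\e$ so that $3b\le c_0s^{1/\A(z)}$. Then \eqref{near} gives $p(s,z,z')\q b^{-d}$ for $z\in B(x_{i-1},b)$, $z'\in B(x_i,b)$ and $1\le i\le k$. If $k=n$, the Chapman--Kolmogorov equation yields $p(t,x,y)\ge c^nb^{-d}\ge c^nr^{-d}$.

If $k<n$, it yields $\Pp_x(X_{ks}\in B(x_k,b))\ge c^n$, which is also true for $k=0$. By \eqref{oscb}, $\omega\q1/\log n$ on $B(x_k,2b)$. Let $z\in B(x_k,b)$ and $t'=t-ks$. Then $t'\q b^{\A(z)}$. Indeed, $b^{\A(z)}\asymp s\le t'$ if $k\ge1$, while $b^{\A(z)}\asymp b^{\A(x)}\le t$ if $k=0$.

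By \eqref{exit}, the process started at $z$ stays in $B(z,b)$ for a time $cb^{\A(z)}\le t'$ with probability at least $1/2$. For $z'$ in this ball, $\ell+|z'-y|\le5r\sqrt n$ and $b^{\A(z')}\asymp b^{\A(z)}$. So \eqref{jump} gives
$$p(t',z,y)\q\frac{(r\sqrt n)^{-d}}{\log n}\Big(\frac b{r\sqrt n}\Big)^2\ge c^nr^{-d}.$$
In all cases $p(t,x,y)\ge c^nr^{-d}$ for some constant $c>0$. Since $n\p1+R^2/r^2$, there is $\Lambda$ with
\begin{equation}\label{gl}
p(t,x,y)\q g_\Lambda(t,x,y)\qquad\text{for all }t\le1,\ y\in\R^d.
\end{equation}

{\bf Step 2.} Let $R\le1$. By \eqref{jump}, \eqref{gl} and \eqref{log},
$$p(t,x,y)\q\ell^{-d-\A(x)}\int_0^t\int_{B(x,\ell)}g_{2\Lambda}(s,x,z)\,\omega(z)\,dz\,ds.$$
The same expression with $B(x,\ell)$ replaced by its complement is
$$\p t\ell^{-d-\A(x)}e^{-\Lambda\ell^2/r^2}\le g_\Lambda(t,x,y)\p p(t,x,y).$$
Adding the two bounds gives $p\q t\,\omega_{2\Lambda}(t,x)\,\ell^{-d-\A(x)}$. By Lemma \ref{l:h}(2) and \eqref{gl}, $p\q h_{2\Lambda}$. For $R>1$ this is already contained in \eqref{gl}.
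\end{proof}

\subsection{Small orders}

\begin{proposition}\label{p:low2}
There is $\Lambda>0$ such that $p(t,x,y)\q h_\Lambda(t,x,y)$ for all $y$, if $\A(x)\le1/2$.
\end{proposition}

\begin{proof}
Write $\A=\A(x)$. By \eqref{exit} and \eqref{lx}, $X$ stays in $B(x,\ell_x)$ up to time $ct$ with probability at least $1/2$. Lemma \ref{l:jump} with $\ell=1$ then gives $p\q\A t(1+R)^{-d-2}$. This settles the case $R>1$, because there $g_\Lambda\p r^2R^{-d-2}$ and $r^2\le t$.

Let $R\le1$. By Lemma \ref{l:h}, $g_\Lambda\p t(r+R)^{-d-\A}\p t\Psi_\Lambda$, and so $h_\Lambda\p\A t\Psi_\Lambda$. Take $\Lambda\ge d+1$ and write $u=t\ell^{-\A}$. The function $\ell^{-d-\A}e^{-\Lambda u}$ increases in $\ell$ as long as $u>1/\A$. So it suffices to show that
\begin{equation}\label{goal}
p(t,x,y)\q\A t\ell^{-d-\A}e^{-Cu}\qquad\text{if }R\le\ell\le1\text{ and }u\le1/\A.
\end{equation}
Put $b=(\ell\wedge\ell_x)/2$ and $t'=t\wedge c\ell^\A$, with $c$ small. For $z\in B(x,b)$, \eqref{log} and \eqref{lx} give $b^{\A(z)}\asymp\ell^\A\asymp\ell^{\A(y)}$. By \eqref{exit}, the process started at $z$ stays in $B(x,2b)$ up to time $t'$ with probability at least $1/2$. On this ball $j_\ell(\cdot,y)\q\A\ell^{-d-\A}$. By Lemma \ref{l:jump},
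\begin{equation}\label{last}
p(t',z,y)\q\A t'\ell^{-d-\A}\q\A t\ell^{-d-\A}(1+u)^{-1},\qquad z\in B(x,b).
\end{equation}
Next let $n=\lceil C_4(1+u)\rceil$, with $C_4\ge1$. Since $u\le1/\A$ and $\A\le1/2$, we have $n^{5\A/4}\p C_4^{5/8}$. For $z\in B(x,b)$, \eqref{exit} and \eqref{lx} give
$$\Pp_z(\tau_{B(z,b/n)}\le t/n)\p u\,n^{5\A/4-1}\p C_4^{-3/8}.$$
Choose $C_4$ so that this probability is at most $1/2$. By the Markov property,
$$\Pp_x(\tau_{B(x,b)}>t)\ge2^{-n}\q e^{-Cu}.$$
Now \eqref{goal} follows from \eqref{last} and the Chapman--Kolmogorov equation at time $t-t'$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\begin{proof}[Proof of Theorem $\ref{main}$]
(i) Suppose first that $\inf\A>0$. Well-posedness and the continuous density are given by Proposition \ref{p:ex}, and the upper bounds by Proposition \ref{p:upper}. By Propositions \ref{p:low1} and \ref{p:low2} and Lemma \ref{l:jump}, there is $c\in(0,1)$ with $p\ge ch_\Lambda$ and $p\ge c\KK p$. Hence $p\ge c^{n+1}\KK^nh_\Lambda$ for every $n$. Averaging with the weights $2^{-n-1}$, we get
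$$p\ge\frac c2\sum_{n=0}^\infty\Big(\frac c2\Big)^n\KK^nh_\Lambda\ge\frac c2\,H_{\Lambda\vee(2/c)}.$$
All constants depend only on $d$, $\beta$ and $K$.

(ii) In general, let $\LL_n$ be the operator \eqref{L} with $\A$ replaced by $\A\vee(1/n)$, $n\ge2$. Its covariance matrix equals $A$ on $\{\A\ge1/2\}$, and it is H\"older continuous on $\{\A\le1\}$ by \eqref{dJ}. So the operators $\LL_n$ satisfy (A1)--(A3) with a common constant, depending only on $d,\beta,K$. By (i), their kernels $p_n$ satisfy the estimates uniformly in $n$. On any ball, $\LL_n=\LL$ for large $n$. By (c), the martingale problem for $\LL$ is well posed.

Let $\pi_\ell(x)=\Pp_x(\tau_{B(0,\ell)}\le1)$. Then $\pi_\ell\to0$ locally uniformly as $\ell\to\infty$. Indeed, in Meyer's construction the number of jumps larger than $1$ is dominated by a Poisson variable. The displacements between these jumps are controlled by \eqref{Ea}. The laws of such jumps from points of a compact set are tight, since $\A$ is bounded below there.

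For large $n$ and $n'$, the kernels $p_n$ and $p_{n'}$ have the same part killed on leaving $B(0,\ell)$. By the strong Markov property and the last assertion of Proposition \ref{p:upper},
$$|p_n-p_{n'}|(t,x,y)\p\pi_\ell(x),\qquad|y|<\ell-1.$$
Thus $p_n$ converges locally uniformly to a continuous function $p$. For large $n$, the law of $X_t$ is within $2\pi_\ell(x)$ of $p_n(t,x,y)\,dy$ in total variation. So $p$ is the transition density of $X$.

The functions $h_\lambda$ and $H_\lambda$ built from $\A\vee(1/n)$ converge pointwise to those built from $\A$. Indeed, for fixed $x$ and large $n$, only the factor $\omega_\lambda(s,x)$ in \eqref{h} depends on $n$, and it converges boundedly. For fixed $z$, the function $j(z,\cdot)$ is eventually independent of $n$. By induction and Lemma \ref{l:h}(3), each $j^{*k}$ converges boundedly. Dominated convergence then applies to \eqref{Kn} and to the series. Hence both two-sided estimates pass to the limit.

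(iii) The process does not explode, so $\int p(t,x,y)\,dy=1$. Continuity of $p$ and Scheff\'e's lemma give the strong Feller property. The bound $p(t,x,y)\p|x-y|^{-d/2}$ for $|x-y|\ge1$ passes to the limit. It shows that the semigroup $(P_t)$ maps $C_c(\R^d)$, and hence $C_0(\R^d)$, into $C_0(\R^d)$. Finally, $\|P_tf-f\|_\infty\le t\|\LL f\|_\infty$ for $f\in C_c^\infty(\R^d)$, so the semigroup is strongly continuous. Thus $X$ is a Feller process.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK} M.~T. Barlow, A. Grigor'yan and T. Kumagai: Heat kernel upper bounds for jump processes and the first exit time, \emph{J. Reine Angew. Math.} \textbf{626} (2009), 135--157.

\bibitem{Bass} R.~F. Bass: Uniqueness in law for pure jump Markov processes, \emph{Probab. Theory Related Fields} \textbf{79} (1988), 271--287.

\bibitem{BP} R.~F. Bass and E. Perkins: A new technique for proving uniqueness for martingale problems, \emph{Ast\'erisque} \textbf{327} (2009), 47--53.

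\bibitem{CCW} X. Chen, Z.-Q. Chen and J. Wang: Heat kernel for non-local operators with variable order, \emph{Stochastic Process. Appl.} \textbf{130} (2020); arXiv:1811.09972.

\bibitem{CK} Z.-Q. Chen and T. Kumagai: Heat kernel estimates for stable-like processes on $d$-sets, \emph{Stochastic Process. Appl.} \textbf{108} (2003), 27--62.

\bibitem{CZ} Z.-Q. Chen and X. Zhang: Heat kernels and analyticity of non-symmetric jump diffusion semigroups, \emph{Probab. Theory Related Fields} \textbf{165} (2016), 267--312.

\bibitem{CZ2} Z.-Q. Chen and X. Zhang: Heat kernels for time-dependent non-symmetric mixed L\'evy-type operators, arXiv:2010.03687.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz: \emph{Markov Processes: Characterization and Convergence}, Wiley, New York, 1986.

\bibitem{FS} E.~B. Fabes and D.~W. Stroock: A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} \textbf{96} (1986), 327--338.

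\bibitem{Jin} P. Jin: Uniqueness in law for stable-like processes of variable order, arXiv:1802.01151.

\bibitem{KK} V. Knopova and A. Kulik: Parametrix construction of the transition probability density of the solution to an SDE driven by $\alpha$-stable noise, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{54} (2018), 100--140.

\bibitem{KKS} V. Knopova, A. Kulik and R.~L. Schilling: Construction and heat kernel estimates of general stable-like Markov processes, arXiv:2005.08491.

\bibitem{Kol} V. Kolokoltsov: Symmetric stable laws and stable-like jump-diffusions, \emph{Proc. London Math. Soc.} \textbf{80} (2000), 725--768.

\bibitem{Ku} F. K\"uhn: Transition probabilities of L\'evy-type processes: parametrix construction, arXiv:1702.00778.

\bibitem{LRW} X. Liu, C. Ren and M. Wu: The non-Gaussian to Gaussian transition: pointwise heat kernel estimates and optimal convergence rates, arXiv:2603.14502.

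\bibitem{Mey} P.-A. Meyer: Renaissance, recollements, m\'elanges, ralentissement de processus de Markov, \emph{Ann. Inst. Fourier} \textbf{25} (1975), 465--497.

\end{thebibliography}

\end{document}
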